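# Anonymous Pricing Earns More than Half of the Optimal Revenue under Monotone Hazard Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a seller who offers one item to independent, non-identical buyers at a single posted price. For regular value distributions, the optimal auction can earn about $2.62$ times as much as the best such price, and this is tight. For the standard subclass of monotone hazard rate (MHR) distributions, sharper guarantees have, to our knowledge, been available only when the buyers are identically distributed.

We show that, for any number of independent MHR buyers, the optimal revenue is at most $1.97$ times the revenue of the best anonymous price. We also construct an instance in which the ratio exceeds $1.84$. For the stronger benchmark given by the ex ante relaxation, the worst-case ratio lies between $1.90$ and $1.99$. In particular, the factor of two conjectured by Hartline and Roughgarden for anonymous reserves, which fails for regular buyers, holds for MHR buyers and is achieved without an auction. The proof uses an explicit weighting of prices that certifies the bound one buyer at a time. We do not determine the exact worst-case ratios.

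**Keywords:** anonymous pricing, simple versus optimal mechanisms, monotone hazard rate, ex ante relaxation.

## 1. Introduction

How much revenue does a seller give up by treating all buyers alike? When buyers have different value distributions, the optimal auction of Myerson (1981) sets a personal reserve for each of them and may award the item to a lower bidder. Many sellers instead announce one price and sell to anyone who accepts it. This mechanism, known as *anonymous pricing*, forgoes both discrimination and competitive bidding.

The cost of this simplicity depends on the shape of the distributions. Without restrictions, it grows linearly with the number of buyers (Alaei et al., 2019). For regular distributions, it is a factor of about $2.62$ (Jin, Lu, Qi, Tang and Xiao, 2019). The instances attaining that factor rely on heavy tails, which the monotone hazard rate condition excludes. This condition covers uniform, exponential and truncated normal values, among others. With identically distributed MHR buyers the factor is about $1.27$ (Jin, Li and Qi, 2019).

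The present paper considers MHR buyers who are not identically distributed. For this class, the best guarantee we know of is the one inherited from regular distributions. We ask whether a single price always earns half of the optimal revenue, and we show that it does.

### 1.1 Summary of Main Contributions

Let $\mathrm{AP}$ be the revenue of the best anonymous price, $\mathrm{OPT}$ the optimal revenue, and $\mathrm{EAR}\ge\mathrm{OPT}$ the value of the ex ante relaxation. Table 1 places our results among earlier ones.

| Buyers | Worst-case OPT/AP | Worst-case EAR/AP |
|---|---|---|
| Independent, regular | $\approx 2.62$ | $\approx 2.72$ |
| **Independent, MHR (this paper)** | **between 1.84 and 1.97** | **between 1.90 and 1.99** |
| I.i.d., MHR | $\approx 1.27$ | – |

*Table 1: Revenue gaps of anonymous pricing.*

**Upper bounds.** Theorem 1 gives both guarantees. They hold for any number of buyers, and for the larger class of distributions whose hazard rate increases on average.

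**Lower bounds.** Theorem 2 gives a seven-buyer instance that comes within $5\%$ of the guarantee for the ex ante relaxation and within $7\%$ of the guarantee for the optimal auction.

**General insights.** The factor $1.97$ carries over to second-price auctions with an anonymous reserve and to uniform pricing for a unit-demand buyer (Corollary 1). The gap vanishes when every buyer has a small chance of winning (Proposition 3).

### 1.2 Related Work

Hartline and Roughgarden (2009) showed that a second-price auction with an anonymous reserve is a $4$-approximation for independent regular buyers, and they gave a lower bound of $2$. The conjecture that $2$ is tight was refuted by Jin, Lu, Tang and Xiao (2020), who obtained a lower bound of $2.15$.

The closest work to ours is Alaei et al. (2019), who bound $\mathrm{EAR}/\mathrm{AP}$ by about $2.72$ for regular buyers. We adopt their formulation: normalize $\mathrm{AP}$ to one, write the pricing constraints in logarithmic form, and compare each buyer with an extremal distribution. Their extremal distributions have triangular revenue curves, whereas ours are truncated exponentials. Jin, Lu, Qi, Tang and Xiao (2019) later found the tight ratio against $\mathrm{OPT}$ for regular buyers.

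For MHR values, Cai and Daskalakis (2011) gave a constant-factor guarantee for a single price. In the i.i.d. case, Giannakopoulos, Poças and Zhu (2021) proved that anonymous pricing is asymptotically optimal, and Jin, Li and Qi (2019) found the worst-case ratio. Feng and Jin (2024) study relaxations of regularity and of the MHR condition, and Jin and Li (2026) study anonymous pricing in large markets.

Our proof also uses two known devices. Comparison with an exponential distribution is classical in reliability theory (Barlow and Proschan, 1975). Integrating over prices and maximizing the integrand pointwise is the technique by which Anunrojwong, Balseiro and Besbes (2022) verify a minimax-regret auction.

## 2. Problem Formulation

A seller has one item and faces $n$ buyers with independent nonnegative values $v_1,\dots,v_n$. She knows their survival functions $S_i(x)=\Pr(v_i\ge x)$.

**Seller's problem.** An anonymous price $x$ results in a sale whenever some value is at least $x$. Hence
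$$
\mathrm{AP}=\sup_{x\ge0}\;x\Big(1-\prod_{i=1}^n\big(1-S_i(x)\big)\Big).
$$

**Benchmarks.** We write $\mathrm{OPT}$ for the optimal expected revenue among Bayesian incentive compatible, interim individually rational mechanisms. Let $R_i(q)$ be the supremum of $\mathbb E[P\,S_i(P)]$ over random prices $P$ with $\mathbb E[S_i(P)]\le q$, where making no offer is allowed. The ex ante relaxation is
$$
\mathrm{EAR}=\sup\Big\{\sum_iR_i(q_i):q_i\ge0,\ \sum_iq_i\le1\Big\}.
$$
It is standard that $\mathrm{OPT}\le\mathrm{EAR}$ (see Alaei et al., 2019).

Both benchmarks are controlled by the monopoly profit at cost $y\ge0$,
$$
\pi_i(y)=\sup_{p\ge y}\,(p-y)S_i(p).
$$
Since $pS_i(p)\le yS_i(p)+\pi_i(y)$ for every price $p$, we have $R_i(q)\le yq+\pi_i(y)$. Therefore
$$
\mathrm{EAR}\le y+\sum_i\pi_i(y)\qquad\text{for every }y\ge0.\tag{1}
$$
We use the theorem of Myerson (1981) in the following form. For independent values with finite means, the ironed virtual values $\varphi_i$ are independent random variables satisfying
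$$
\mathrm{OPT}=\mathbb E\big[\max_i\varphi_i^+\big],\qquad \mathbb E\big[(\varphi_i-y)^+\big]=\pi_i(y)\quad\text{for }y\ge0.\tag{2}
$$

**Admissible distributions.** A distribution is *MHR* if its survival function $S$ is log-concave on $[0,\infty)$. When a density exists, this says that the hazard rate is nondecreasing. Because $S(0)=1$, log-concavity implies
$$
S(x)\ge S(p)^{x/p}\qquad\text{for }0<x\le p.\tag{3}
$$

### 2.1 Problem Formulation Discussion

**Distribution class.** Condition (3) defines the distributions with *increasing hazard rate on average*. It is the only shape restriction used in Theorem 1. It forces exponentially decaying tails, so all means and revenues are finite. Our definition of MHR permits an atom at the top of the support, and in particular a deterministic value. It does not include the separate notion of discrete MHR.

**Normalization.** We disregard the case in which all values are zero. Rescaling the values rescales all three revenues by the same factor, so we may take $\mathrm{AP}=1$.

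## 3. Analysis of Anonymous Pricing for MHR Valuations

We now state the main result.

**Theorem 1 (Revenue guarantee).** *For any number of independent buyers whose distributions satisfy (3), and in particular for MHR buyers,*
$$
\mathrm{EAR}\le1.99\,\mathrm{AP}\qquad\text{and}\qquad\mathrm{OPT}\le1.97\,\mathrm{AP}.
$$

### 3.1 Key Ideas for the Proof of Theorem 1

Throughout the paper, let
$$
t=1.15,\qquad\alpha=e^{-t/e}<0.6551,\qquad\ell(z)=-\ln(1-e^{-z}).
$$
The function $\ell$ is positive, decreasing and convex on $(0,\infty)$. If no price in $[t,e]$ earns more than one, then
$$
\sum_i-\ln\big(1-S_i(x)\big)\le\ln\frac{x}{x-1}\qquad\text{for }x\in[t,e].\tag{4}
$$
In particular, $xS_i(x)\le1$ on $[t,e]$ for every $i$.

Both (1) and (4) are additive across buyers. We therefore look for weights on prices such that each buyer's profit $\pi_i(t)$ is at most his weighted contribution to the left side of (4). By (3), it suffices to check truncated exponential distributions.

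Low truncation points determine the shape of the weights, through a pointwise maximization. High truncation points determine where the weights can stop. Among the latter, the binding case is the exponential distribution with mean $e$, whose monopoly revenue is one and whose profit at cost $t$ is $\alpha$.

### 3.2 A Weighting of Prices

For $x\in[t,e]$, put $u=1-t/x$ and define
$$
m(x)=\sup_{0<q\le1}q^u\Big(1-\frac q2\Big)=\frac{(2u)^u}{(1+u)^{1+u}},\qquad
\Delta(x)=\ln\frac{x}{x-1}-\ell(x/e).
$$
Here $m(t)=1$, and for $u>0$ the supremum is attained at $q=2u/(1+u)$. The function $\Delta$ is the slack left in (4) by one exponential buyer with mean $e$. The following facts are proved in Appendix A.

**Lemma 1.** *The functions $m$ and $\Delta$ are nonnegative, nonincreasing and convex on $[t,e]$. Moreover,*
$$
\int_t^e\ell(x/e)\,m(x)\,dx>\alpha,\qquad\int_t^e\Delta(x)\,m(x)\,dx<0.1832.
$$

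By the first inequality, there is $b\in(t,e)$ such that the function
$$
I(\lambda)=\int_t^b\ell(\lambda x)\,m(x)\,dx
$$
satisfies $I(1/e)=\alpha$. We fix this $b$.

The next two propositions concern one buyer, whose survival function $S$ satisfies (3) and $xS(x)\le1$ on $[t,e]$. We call such a buyer *normalized* and write $\pi$ for his profit function. For a price $p>t$ with $S(p)>0$, define the *rate* at $p$ by $\lambda=-\ln S(p)/p$. It is positive because $S(p)\le S(t)<1$. By (3),
$$
S(x)\ge e^{-\lambda x}\qquad\text{for }0\le x\le p.\tag{5}
$$
If $p\ge e$, then $e^{-\lambda e}\le S(e)\le1/e$. Consequently,
$$
\lambda<1/e\quad\Longrightarrow\quad p<e.\tag{6}
$$

**Proposition 1.** *A normalized buyer satisfies $\pi(t)\le\alpha$, and $\pi(t+s)\le e^{-s/e}\pi(t)$ for every $s\ge0$.*

*Proof.* Fix $s\ge0$ and $p>t+s$ with $S(p)>0$, and let $\lambda$ be the rate at $p$.

Suppose first that $\lambda\ge1/e$. Then $(p-t)S(p)\le(p-t)e^{-p/e}\le\alpha$. Using the price $p-s$ and (5),
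$$
\pi(t)\ge(p-s-t)e^{-\lambda(p-s)}\ge e^{s/e}(p-t-s)S(p).
$$

Suppose instead that $\lambda<1/e$, so that $p<e$ by (6). Then $(p-t)S(p)\le1-t/p\le1-t/e\le\alpha$. Furthermore,
$$
(p-t-s)S(p)=\Big(1-\frac{s}{p-t}\Big)(p-t)S(p)\le e^{-s/e}\pi(t).
$$
Taking suprema over $p$, with $s=0$ for the first claim, completes the proof. ∎

**Proposition 2.** *A normalized buyer satisfies*
$$
\pi(t)\le\int_t^b-\ln\big(1-S(x)\big)\,m(x)\,dx.
$$

*Proof.* Comparing power series gives
$$
q\le\Big(1-\frac q2\Big)\big(-\ln(1-q)\big)\qquad\text{for }0<q<1.\tag{7}
$$
Take any $\lambda>0$ and $x\in[t,e]$, and write $q=e^{-\lambda x}$ and $u=1-t/x$. Then $1-\lambda(x-t)=1+u\ln q\le q^u$. By (7),
$$
\frac{d}{dx}\Big[(x-t)e^{-\lambda x}\Big]=\big(1-\lambda(x-t)\big)q\le q^u\Big(1-\frac q2\Big)\ell(\lambda x)\le m(x)\,\ell(\lambda x).
$$
Integrating yields
$$
(r-t)e^{-\lambda r}\le\int_t^r\ell(\lambda x)\,m(x)\,dx\qquad\text{for all }r\in[t,b]\text{ and }\lambda>0.\tag{8}
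$$

Now fix $p>t$ with $S(p)>0$, and let $\lambda$ be the rate at $p$. By (5), it is enough to show that
$$
(p-t)e^{-\lambda p}\le\int_t^{\min\{p,b\}}\ell(\lambda x)\,m(x)\,dx.
$$
For $p\le b$, this is (8). For $p>b$, the right side is $I(\lambda)$, and we distinguish three cases.

*Case 1: $\lambda<1/e$.* Proposition 1 and the monotonicity of $I$ give
$$
(p-t)e^{-\lambda p}\le\alpha=I(1/e)\le I(\lambda).
$$

*Case 2: $\lambda\ge1/(b-t)$.* The function $(x-t)e^{-\lambda x}$ is nonincreasing for $x\ge b$. The claim follows from (8) with $r=b$.

*Case 3: $1/e\le\lambda<1/(b-t)$.* Maximizing over $p$ gives $(p-t)e^{-\lambda p}\le e^{-1-\lambda t}/\lambda$. It therefore suffices to prove that
$$
H(\lambda):=\lambda e^{1+\lambda t}I(\lambda)\ge1.
$$
The choice of $b$ gives $H(1/e)=1$. We show that $H$ is nondecreasing on $[1/e,\,1/(b-t)]$. Applying (7) with $q=e^{-z}$,
$$
-\ell'(z)=\frac{q}{1-q}\le\Big(1+\frac{1}{2(e^z-1)}\Big)\ell(z)\le\Big(1+\frac1{2z}\Big)\ell(z).
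$$
It follows that
$$
-I'(\lambda)\le\int_t^b\Big(x+\frac1{2\lambda}\Big)\ell(\lambda x)\,m(x)\,dx\le\Big(\frac{t+b}{2}+\frac1{2\lambda}\Big)I(\lambda).
$$
The last step is Chebyshev's integral inequality, which applies because $\ell(\lambda x)m(x)$ is nonincreasing in $x$. We conclude that
$$
\frac{H'(\lambda)}{H(\lambda)}=\frac1\lambda+t+\frac{I'(\lambda)}{I(\lambda)}\ge\frac1{2\lambda}-\frac{b-t}{2}\ge0.\qquad∎
$$

### 3.3 Proof of Theorem 1

Normalize $\mathrm{AP}=1$, so that (4) holds and every buyer is normalized. Write $A=0.6551$, $K=0.1832$ and $a_i=\pi_i(t)$.

**Step 1 (The ex ante relaxation).** Summing Proposition 2 over the buyers and applying (4) and Lemma 1, we obtain
$$
\sum_ia_i\le\int_t^b\ln\Big(\frac{x}{x-1}\Big)m(x)\,dx=I(1/e)+\int_t^b\Delta(x)\,m(x)\,dx\le A+K.\tag{9}
$$
By (1), $\mathrm{EAR}\le t+A+K=1.9883<1.99$.

**Step 2 (The optimal auction).** Let $Z_i=(\varphi_i-t)^+$. By (2), $\mathrm{OPT}\le t+\mathbb E[\max_iZ_i]$.

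Put $w(s)=e^{-1-s/e}$, and let $Z_1',\dots,Z_n'$ be independent nonnegative variables with $\Pr(Z_i'>s)=a_iw(s)$ for $s\ge0$. By (2) and Proposition 1,
$$
\mathbb E\big[(Z_i-s)^+\big]=\pi_i(t+s)\le a_ie^{-s/e}=\mathbb E\big[(Z_i'-s)^+\big]\qquad\text{for }s\ge0.
$$
Since $\max\{z,s\}=s+(z-s)^+$, replacing the $Z_i$ by the $Z_i'$ one at a time cannot lower the expected maximum. Thus
$$
\mathrm{OPT}\le t+\int_0^\infty\Big(1-\prod_i\big(1-a_iw(s)\big)\Big)ds.
$$

We have $a_i\in[0,A]$ by Proposition 1, and $\sum_ia_i\le A+K<2A$ by (9). Transferring mass from a smaller $a_i$ to a larger one can only decrease the product. Make such transfers until at most one coordinate lies strictly between $0$ and $A$. After sorting, the resulting vector is coordinatewise at most $(A,K,0,\dots)$. Hence the product is at least $(1-Aw(s))(1-Kw(s))$.

Finally, $\int_0^\infty w=1$ and $\int_0^\infty w^2=1/(2e)$, so
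$$
\mathrm{OPT}\le t+A+K-\frac{AK}{2e}<1.9883-0.022<1.97.\qquad∎
$$

## 4. Lower Bounds for MHR Valuations

We next show that Theorem 1 leaves little room for improvement.

**Theorem 2.** *There are seven independent MHR buyers for which $\mathrm{AP}=1$, $\mathrm{OPT}>1.84$ and $\mathrm{EAR}>1.90$.*

The instance follows the structure of (9). One exponential buyer with mean $e$ supplies most of the profit, and the others use up the slack $\Delta$.

*Proof.* Buyer $0$ has an exponential value with rate $\lambda_0=1/e$, and buyer $6$ has the deterministic value $c_6=1$. For $j=1,\dots,5$, buyer $j$ has $S_j(x)=e^{-\lambda_jx}$ for $x\le c_j$ and $S_j(x)=0$ for $x>c_j$. All seven survival functions are log-concave.

Table 2 lists the parameters. There, $q_j=e^{-\lambda_jc_j}$, and $G(x)=\prod_i(1-S_i(x))$ is the probability that price $x$ fails to sell.

| $j$ | $c_j$ | $\lambda_j$ | $q_j$ at least | $G(c_j)$ at least | $1-1/c_j$ at most |
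|---|---|---|---|---|---|
| 1 | 1.75 | 1.34 | 0.0958 | 0.4291 | 0.4286 |
| 2 | 1.40 | 1.31 | 0.1597 | 0.2863 | 0.2858 |
| 3 | 1.20 | 1.12 | 0.2607 | 0.1671 | 0.1667 |
| 4 | 1.12 | 1.22 | 0.2550 | 0.1074 | 0.1072 |
| 5 | 1.05 | 0.72 | 0.4695 | 0.0478 | 0.0477 |

*Table 2: The lower-bound instance.*

**Step 1 (Anonymous pricing).** A price $x\le1$ earns $x$, and a price $x>c_1$ earns $xe^{-x/e}\le1$. By Table 2, each price $c_j$ earns at most one. It remains to show that the revenue $\rho(x)=x(1-G(x))$ is increasing on each interval $(c_{j+1},c_j]$, for $j=1,\dots,5$.

On this interval, only buyers $0,\dots,j$ may buy. Let $z_i=\lambda_ix$ and $o_i=1/(e^{z_i}-1)$. Then $1/G=\prod_{i\le j}(1+o_i)$ and $xG'/G=\sum_{i\le j}z_io_i$. Hence
$$
\frac{\rho'(x)}{G(x)}=\prod_{i\le j}(1+o_i)-1-\sum_{i\le j}z_io_i\ \ge\ \sum_{i\le j}\eta(z_i),\qquad\text{where }\eta(z)=\frac{1-z}{e^z-1}.
$$
We have $\eta\ge-1/6$ everywhere, because $e^z\ge6(1+z-\ln6)\ge6z-5$. Also, $\eta$ is decreasing on $(0,1]$. For $j\le2$ this gives $\eta(z_0)\ge\eta(1.75/e)>2/6$, and for $3\le j\le5$ it gives $\eta(z_0)\ge\eta(1.2/e)>5/6$. In both cases $\rho'>0$. Therefore $\mathrm{AP}=1$.

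**Step 2 (The optimal auction).** Approach the buyers in the order $0,1,\dots,6$, and offer price $c_j$ to buyer $j\ge1$. The expected revenue $V_j$ from buyers $j,\dots,6$ satisfies
$$
V_6=1,\qquad V_j=V_{j+1}+q_j(c_j-V_{j+1}).
$$
By Table 2, $V_5,\dots,V_1$ are at least $1.0234$, $1.0480$, $1.0876$, $1.1375$ and $1.1962$, respectively. Offering buyer $0$ the price $V_1+e$ gives
$$
\mathrm{OPT}\ge V_1+e^{-V_1/e}>1.84.
$$

**Step 3 (The ex ante relaxation).** Offer buyer $0$ the price $1.12+e$, and offer buyers $1,2,3$ the prices $c_1,c_2,c_3$. Their purchase probabilities sum to a number in $(0.75,0.77)$. Since $q_4>0.25$, the remaining probability can be sold to buyer $4$ by offering price $1.12$ with a suitable probability. Hence
$$
\mathrm{EAR}\ge1.12+e^{-1.12/e}+\sum_{j=1}^3(c_j-1.12)\,q_j>1.908.\qquad∎
$$

## 5. Anonymous Pricing and Its Performance: General Insights

### 5.1 Location of a Good Price

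Step 1 of the proof of Theorem 1 uses only (4). If values are scaled so that $\mathrm{EAR}=1.99$, then (4) must fail, and some price in $[t,e]$ earns more than one. In the original units, some price between $0.57\,\mathrm{EAR}$ and $1.37\,\mathrm{EAR}$ earns more than $\mathrm{EAR}/1.99$.

### 5.2 Other Simple Mechanisms

**Corollary 1.** *Suppose that values are independent and satisfy (3).*

1. *A second-price auction with the best anonymous reserve earns at least $\mathrm{OPT}/1.97$.*
2. *If $v_1,\dots,v_n$ are the values of one unit-demand buyer for $n$ items, the best uniform price earns at least a $1/1.97$ fraction of the revenue of the best item prices.*

*Proof.* A second-price auction with reserve $x$ earns at least $x$ whenever some value is at least $x$. Its best revenue is therefore at least $\mathrm{AP}$, which proves the first part.

In the unit-demand problem, the best uniform price earns $\mathrm{AP}$. Chawla, Hartline and Kleinberg (2007) show that item prices earn at most the optimal revenue of the single-item auction with the same independent values. Theorem 1 now gives the second part. ∎

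The constant in the first part cannot be lowered below $1+e^{-1/e}\approx1.69$. With only buyers $0$ and $6$ of Section 4, every anonymous reserve earns at most one, while the sequential prices $1+e$ and $1$ earn $1+e^{-1/e}$.

### 5.3 The Effect of Competition

The instance of Section 4 contains buyers who win with substantial probability. This is necessary for a constant gap. The next result extends the i.i.d. upper bound of Giannakopoulos, Poças and Zhu (2021), which corresponds to $\varepsilon=1/n$.

**Proposition 3.** *Suppose that the buyers are independent and MHR, and that each wins with probability at most $\varepsilon$ in some optimal auction. Then, as $\varepsilon\to0$,*
$$
\frac{\mathrm{OPT}}{\mathrm{AP}}\le1+O\Big(\frac{\ln\ln(1/\varepsilon)}{\ln(1/\varepsilon)}\Big).
$$

*Proof.* Normalize $\mathrm{AP}=1$. Let $L=\ln(1/\varepsilon)\ge2$ and $y=1+1/L$. Consider a buyer with winning probability $q_i>0$, and let $p_i=\sup\{p:S_i(p)\ge q_i\}$. MHR distributions have concave revenue curves, so his expected payment is at most $p_iq_i$ (Bulow and Roberts, 1989). Thus
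$$
\mathrm{OPT}\le y+\sum_i(p_i-y)^+q_i.
$$

Suppose that $p_i>y$, and set $\lambda=\ln(1/q_i)/p_i$. Then $S_i(x)\ge e^{-\lambda x}$ for $x\le p_i$. We have $\lambda\ge1/e$: this follows as in (6) when $p_i\ge e$, and from $\lambda p_i\ge L$ otherwise. With $z=\lambda(p_i-y)$,
$$
(p_i-y)q_i\le\frac{ze^{-z}}{\lambda}\,S_i(y).
$$
If $\lambda y\ge L/2$, the coefficient of $S_i(y)$ is at most $2y/(eL)$. Otherwise $z\ge L/2\ge1$, and the coefficient is at most $(eL/2)e^{-L/2}$. In both cases it is $O(1/L)$.

The pricing constraint at $y$ gives $\sum_iS_i(y)\le\ln\frac{y}{y-1}=\ln(L+1)$. Hence $\mathrm{OPT}\le1+O(\ln L/L)$. ∎

## 6. Conclusion

For independent MHR buyers, one anonymous price always earns more than half of the optimal revenue, and more than half of the ex ante relaxation. The worst-case ratios lie in $[1.84,1.97]$ and $[1.90,1.99]$, respectively.

The exact values remain open. One source of loss in our argument is that it treats the pricing constraint as if it could bind on a whole interval, whereas in our lower-bound instance it is tight or nearly tight only around a few prices. A certificate that accounts for the slack between those prices could narrow the intervals. For second-price auctions with an anonymous reserve, our results place the ratio between $1.69$ and $1.97$, and it would be interesting to quantify how much the second-highest bid helps.

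## References

- S. Alaei, J. Hartline, R. Niazadeh, E. Pountourakis and Y. Yuan (2019). Optimal auctions vs. anonymous pricing. *Games and Economic Behavior*. arXiv:1507.02615.
- J. Anunrojwong, S. Balseiro and O. Besbes (2022). On the robustness of second-price auctions in prior-independent mechanism design. arXiv:2204.10478.
- R. Barlow and F. Proschan (1975). *Statistical Theory of Reliability and Life Testing*. Holt, Rinehart and Winston.
- J. Bulow and J. Roberts (1989). The simple economics of optimal auctions. *Journal of Political Economy*.
- Y. Cai and C. Daskalakis (2011). Extreme-value theorems for optimal multidimensional pricing. *FOCS*.
- S. Chawla, J. Hartline and R. Kleinberg (2007). Algorithmic pricing via virtual valuations. *EC*.
- Y. Feng and Y. Jin (2024). Beyond regularity: Simple versus optimal mechanisms, revisited. Preprint.
- Y. Giannakopoulos, D. Poças and K. Zhu (2021). Optimal pricing for MHR and λ-regular distributions. *ACM Transactions on Economics and Computation*. arXiv:1810.00800.
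- J. Hartline and T. Roughgarden (2009). Simple versus optimal mechanisms. *EC*.
- Y. Jin, W. Li and Q. Qi (2019). On the approximability of simple mechanisms for MHR distributions. *WINE*.
- Y. Jin and Y. Li (2026). Anonymous pricing in large markets. arXiv:2601.16488.
- Y. Jin, P. Lu, Q. Qi, Z. G. Tang and T. Xiao (2019). Tight approximation ratio of anonymous pricing. *STOC*. arXiv:1811.00763.
- Y. Jin, P. Lu, Z. G. Tang and T. Xiao (2020). Tight revenue gaps among simple mechanisms. *SIAM Journal on Computing*.
- R. Myerson (1981). Optimal auction design. *Mathematics of Operations Research*.

## Appendix A. Proof of Lemma 1

**Shape.** For fixed $q\in(0,1]$, the function $q^{1-t/x}=q\exp\big(t\ln(1/q)/x\big)$ is positive, nonincreasing and convex in $x$. These properties pass to the supremum $m$.

For $\Delta$, put $y=e^{x/e}$. We have $y\ge x$, with equality at $x=e$. Thus $\Delta(e)=0$, and for $x\in[t,e]$,
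$$
\Delta'(x)=-\frac1{x(x-1)}+\frac1{e(y-1)}\le0.
$$
This also gives $\Delta\ge0$. Since $y/(y-1)^2$ is decreasing for $y>1$,
$$
\Delta''(x)=\frac{2x-1}{x^2(x-1)^2}-\frac{y}{e^2(y-1)^2}\ge\frac1{(x-1)^2}\Big(\frac1x-\frac{x}{e^2}\Big)\ge0.
$$

A product of nonnegative, nonincreasing, convex functions has the same three properties. Both integrands in the lemma are therefore convex. The trapezoidal rule bounds their integrals from above, and the midpoint rule bounds them from below.

**The second integral.** Table 3 gives $m$ and $\Delta$ to four decimals, together with an upper bound on their product.

| $x$ | $m(x)$ | $\Delta(x)$ | $m(x)\Delta(x)$ at most |
|---|---|---|---|
| 1.15 | 1.0000 | 0.9726 | 0.973 |
| 1.20 | 0.8641 | 0.7615 | 0.659 |
| 1.25 | 0.7948 | 0.6115 | 0.487 |
| 1.30 | 0.7475 | 0.4991 | 0.374 |
| 1.40 | 0.6856 | 0.3427 | 0.236 |
| 1.50 | 0.6463 | 0.2408 | 0.156 |
| 1.60 | 0.6192 | 0.1709 | 0.106 |
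| 1.80 | 0.5844 | 0.0858 | 0.051 |
| 2.00 | 0.5634 | 0.0409 | 0.024 |
| 2.30 | 0.5443 | 0.0100 | 0.006 |
| $e$ | 0.5296 | 0 | 0 |

*Table 3: Values used in Lemma 1.*

The trapezoidal sum of the last column over these nodes is less than $0.18314$. Hence $\int_t^e\Delta(x)m(x)\,dx<0.1832$.

**The first integral.** Let $g(x)=\ell(x/e)\,m(x)$. Direct evaluation gives
$$
g(1.3)>0.72,\qquad g(1.6)>0.50,\qquad g(2)>0.367,\qquad g(e)>0.24.
$$
Apply the midpoint bound on $[1.15,1.45]$, $[1.45,1.75]$ and $[1.75,2.25]$, and use monotonicity on $[2.25,e]$. Then
$$
\int_t^eg(x)\,dx>0.3(0.72)+0.3(0.50)+0.5(0.367)+0.46(0.24)=0.6599>\alpha.\qquad∎
$$
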